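\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}

\title{String Attractors Have the Erd\H{o}s--P\'osa Property}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Data compression}
\ccsdesc[300]{Mathematics of computing~Combinatorics on words}
\keywords{String attractors, packing and covering, grammar compression}
\nolinenumbers

\DeclareMathOperator{\cov}{cov}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\maketitle

\begin{abstract}
An attractor of a string \(T\in\Sigma^n\) is a set of positions that meets an occurrence of every substring.
Its minimum size \(\gamma\) is a lower bound for dictionary compression and is NP-hard to compute.
The natural way to certify that \(\gamma\) is large is a \emph{packing}, a set of substrings no two of which overlap anywhere in \(T\).
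Let \(\pi\le\gamma\) be the size of a largest packing.

Our main result is that packings are the only obstruction to small attractors.
We prove \(\gamma=O(\delta\pi)\) and \(\delta=O(\pi)\), where \(\delta\) is the substring complexity.
Hence \(\pi\le\gamma=O(\pi^2)\) for every length and every alphabet.
No such bound exists in terms of \(\delta\) alone.
We then show that packings also control grammar compression: every string has a straight-line program of size \(O(\pi\log(2n/\pi))\), and this is tight.
In particular, a logarithmic factor can be removed from the bound \(O(\gamma\log^2(n/\gamma))\) of Kempa and Prezza [STOC 2018], without resorting to run-length rules.
\end{abstract}

\section{Introduction}

A dictionary compressor saves space by replacing repeated substrings with references to other occurrences.
Kempa and Prezza \cite{KP18} isolated what such compressors have in common.
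An \emph{attractor} of a string \(T\) of length \(n\) is a set of positions such that each substring has an occurrence containing one of them.
The size \(\gamma\) of a smallest attractor is, up to a constant factor, a lower bound on the output of Lempel--Ziv 77, grammars, macro schemes and the run-length Burrows--Wheeler transform.

Computing \(\gamma\) is NP-hard \cite{KP18}.
Fuchs and Whittington \cite{FW24} show that the problem is NP-complete and APX-hard even if only substrings of length at most 2 have to be covered.
An exact min-max formula is therefore unlikely, and one has to ask how well \(\gamma\) can be certified from below.

The standard certificate is a set of substrings that can never share a position.
We call such a set a \emph{packing} and write \(\pi\) for the size of a largest one.
For example, in
\[T=a\underline{a}b\underline{b}a\underline{b}a\]
the substrings \(aa\), \(bb\) and \(aba\) occur once each and are disjoint, so the attractor \(\{2,4,6\}\) is optimal.
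Hardness proofs use packings to fix the cost of their gadgets \cite{FW24}.
Kociumaka, Navarro and Prezza \cite{KNP23} use them to construct strings with large attractors, and Faro, Marino and Pavone \cite{FMP26} certify the optimum for Thue--Morse words in this way.
If \(\gamma=\pi\) held for all strings, then NP would equal coNP.
To our knowledge, it has not been shown that \(\gamma\) is bounded by any function of \(\pi\).
A covering problem with such a bound is said to have the \emph{Erd\H{o}s--P\'osa property}, after the theorem on cycles in graphs \cite{EP65}.

The other common lower bound is the \emph{substring complexity} \(\delta=\max_k d_k/k\), where \(d_k\) counts the distinct substrings of length \(k\) \cite{RRRS13,CEKNP21}.
It satisfies \(\delta\le\gamma\) and \(\gamma=O(\delta\log(2n/\delta))\), but there are strings with \(\delta\le2\) and \(\gamma=\Omega(\log n)\) \cite{KNP23}.
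The same gap appears for infinite words.
Restivo, Romana and Sciortino \cite{RRS22} show that linear factor complexity is necessary for the prefixes of a word to have attractors of bounded size, and that it is not sufficient.

A similar picture holds for the size \(g\) of the smallest grammar.
Kempa and Prezza \cite{KP18} prove \(g=O(\gamma\log^2(n/\gamma))\).
If run-length rules \(A\to B^e\) are allowed at constant cost, the bound improves to \(O(\gamma\log(n/\gamma))\) by Christiansen et al.\ \cite{CEKNP21} and to \(O(\delta\log(n/\delta))\) by Kociumaka, Navarro and Prezza \cite{KNP23}.
The latter bound is false for ordinary grammars, as there are strings with \(\delta\le 2\) and \(g=\Omega(\log^2 n/\log\log n)\) \cite{KNP23}.

\subsection{Our Contributions}

We show that the packing number succeeds in both places where \(\delta\) fails.
Our main result is the bound
\[\pi\le\gamma=O(\delta\pi)=O(\pi^2)\]
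with absolute constants.
So every string has either \(k\) pairwise non-overlapping substrings or an attractor of size \(O(k^2)\).
For bounded \(\delta\), packings determine \(\gamma\) up to a constant factor.
This also characterizes the infinite words whose prefixes have attractors of bounded size.
We believe that \(\gamma=O(\pi)\) holds for all strings, but our proof falls short of this.

Our second result is \(g=O(\pi\log(2n/\pi))\) for ordinary grammars.
It implies \(g=O(\gamma\log(2n/\gamma))\) and is tight for the whole range of \(\pi\).

Both results rest on one lemma about \emph{antichains}, that is, sets of substrings none of which contains another.
A fractional packing of an antichain can be converted into a true packing at the loss of a constant factor.
The difficulty is that a substring can occur in many contexts and overlap different substrings in each of them.
We avoid it by working with an extremal antichain, so that the overlaps form an antichain that is no heavier.
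The final rounding step, sampling and then deleting conflicts, is standard; Chan and Har-Peled \cite{CH12} use a bound on the total conflict weight in a similar way for pseudo-disks.

In \Cref{sec:prelim} we fix the definitions and prove two counting lemmas.
\Cref{sec:antichain} contains the lemma on antichains.
We prove the Erd\H{o}s--P\'osa property in \Cref{sec:main} and the bound on grammars in \Cref{sec:grammar}.

\section{Attractors, Packings, and Substring Complexity}
\label{sec:prelim}

Fix a string \(T\in\Sigma^n\) with \(n\ge1\).
Substrings are nonempty and are regarded as strings, whereas an \emph{occurrence} is an interval of positions.
We write \(\cov(w)\) for the union of all occurrences of \(w\) in \(T\), and we say that \(p\) \emph{covers} \(w\) if \(p\in\cov(w)\).

\begin{definition}[Attractor \cite{KP18}, packing]
A set \(\Gamma\subseteq[1,n]\) is an attractor if it meets \(\cov(w)\) for every substring \(w\) of \(T\).
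A set of substrings is a packing if their sets \(\cov(w)\) are pairwise disjoint.
The minimum size of an attractor is \(\gamma\), and the maximum size of a packing is \(\pi\).
\end{definition}

Clearly \(1\le\pi\le\gamma\). We also need the fractional versions of both notions.

\begin{definition}[Fractional cover and packing]
Let \(\A\) be a set of substrings.
A fractional cover of \(\A\) gives weights \(x_p\ge0\) to the positions such that \(\sum_{p\in\cov(w)}x_p\ge1\) for all \(w\in\A\).
A fractional packing of \(\A\) gives weights \(y_w\ge0\) to its members such that the members covered by any one position have total weight at most 1.
The value of either is the sum of all its weights.
\end{definition}

By linear programming duality, the minimum value of a fractional cover equals the maximum value of a fractional packing.
We denote this number by \(\tau^*(\A)\).

To handle the ends of the string, let \(\hat T\) be \(T\) extended by infinitely many copies of a new symbol \(\$\) on both sides.

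\begin{lemma}\label{lem:count}
For every \(k\ge1\), at most \(3\delta k\) distinct substrings of \(\hat T\) have length \(k\) and contain a symbol of \(\Sigma\).
\end{lemma}
\begin{proof}
At most \(\delta k\) of them avoid \(\$\), and at most \(2(k-1)\) contain it. Moreover, \(\delta\ge d_1\ge1\).
\end{proof}

\begin{definition}[Sparse set]
Let \(\ell\ge1\) be an integer and let \(\mathcal S\) be a set of substrings of \(\hat T\), each of length at most \(3\ell\) and starting with a symbol of \(\Sigma\).
We call \(\mathcal S\) \(\ell\)-sparse if, whenever \(s,s'\in\mathcal S\) start at positions \(i,i'\) of \(\hat T\) with \(|i-i'|<\ell/8\), we have \(i=i'\) and \(s=s'\).
\end{definition}

\begin{lemma}\label{lem:sparse}
An \(\ell\)-sparse set has at most \(96\delta\) members.
\end{lemma}
\begin{proof}
Fix one occurrence of each \(s\in\mathcal S\).
For each integer \(0\le j<\ell/8\), take the substring of length \(4\ell\) that starts \(j\) positions before this occurrence.
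It contains \(s\) at offset \(j\), so by sparsity different pairs \((s,j)\) give different substrings.
\Cref{lem:count} yields \(|\mathcal S|\cdot\ell/8\le12\delta\ell\).
\end{proof}

\section{Packing Antichains}
\label{sec:antichain}

An \emph{antichain} is a set of substrings of \(T\) in which no member is a proper substring of another.
The property we exploit is that two occurrences of members of an antichain are never strictly nested.

\begin{lemma}\label{lem:antichain}
Every antichain \(\A\) satisfies \(\tau^*(\A)\le32\pi\).
\end{lemma}
\begin{proof}
Let \(\Phi\) be the maximum of \(\tau^*\) over all antichains.
Choose an antichain \(\A\) with a fractional packing \(y\) of value \(\Phi\).
It suffices to find a packing of size at least \(\Phi/32\).

A \emph{conflict} is a pair \(\{w,w'\}\) of distinct members of \(\A\) with \(\cov(w)\cap\cov(w')\ne\emptyset\).
For each conflict, choose two intersecting occurrences of \(w\) and \(w'\), and call the substring spelled by their union the \emph{join} of the conflict.
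Every occurrence of the join is the union of an occurrence of \(w\) and an occurrence of \(w'\).
Let \(\U\) be the set of joins that are not proper substrings of other joins.
This is an antichain, so it has a fractional cover \(x\) of value at most \(\Phi\).

For a position \(p\), let \(R_p\) be the union of all occurrences of members of \(\U\) that contain \(p\).
Let \(\A_p\) consist of the members of \(\A\) that have an occurrence inside \(R_p\).
We claim that
\begin{equation}\label{eq:four}
\sum_{w\in\A_p}y_w\le4 .
\end{equation}
If \(R_p\) is nonempty, then it is the union of just two of the occurrences that define it, one reaching furthest to the left and one reaching furthest to the right.
Hence \(R_p\) is the union of four occurrences \(I_1,\dots,I_4\) of members of \(\A\), not necessarily distinct.
Any occurrence of a member of \(\A\) inside \(R_p\) starts in some \(I_t\).
It cannot end before the last position of \(I_t\), because \(\A\) is an antichain.
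So the last positions of \(I_1,\dots,I_4\) cover all of \(\A_p\), and \eqref{eq:four} follows.

The join of a conflict \(\{w,w'\}\) is a substring of some \(v\in\U\).
For each \(p\in\cov(v)\), both \(w\) and \(w'\) belong to \(\A_p\), and these positions have total \(x\)-weight at least 1.
Therefore
\[
\sum_{\text{conflicts }\{w,w'\}}y_wy_{w'}
\le\sum_{p=1}^n x_p\cdot\frac12\Bigl(\sum_{w\in\A_p}y_w\Bigr)^2
\le8\Phi .
\]

Now select each \(w\in\A\) independently with probability \(y_w/16\), and delete one member of every conflict whose members were both selected.
What remains is a packing of expected size at least \(\Phi/16-8\Phi/256=\Phi/32\).
\end{proof}

We only use the lemma in the following form.

\begin{corollary}\label{cor:load}
If each position covers at most \(s\) members of an antichain \(\A\), then \(|\A|\le32s\pi\).
In particular, \(\delta\le32\pi\).
\end{corollary}
\begin{proof}
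The constant weight \(1/s\) is a fractional packing of \(\A\).
For the second statement, the substrings of length \(k\) form an antichain, and each position covers at most \(k\) of them.
\end{proof}

\section{The Erd\H{o}s--P\'osa Property of Attractors}
\label{sec:main}

Nested substrings can all be covered by one position, so Dilworth's theorem reduces the construction of an attractor to a bound on antichains.
Applied to all substrings this gives nothing useful, since there may be \(\delta k\) substrings of length \(k\).
We therefore discard redundant substrings first, as Bannai et al.\ do in their MAX-SAT encoding.

\begin{definition}[Minimal substring \cite{BGIKKN22}]
A substring \(w\) of \(T\) is minimal if every proper substring of \(w\) has more occurrences in \(T\) than \(w\).
\end{definition}

\begin{lemma}\label{lem:dilworth}
There is an antichain \(\A\) of minimal substrings with \(\gamma\le|\A|\).
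\end{lemma}
\begin{proof}
For a substring \(w\), let \(w'\) be a shortest substring of \(w\) with the same number of occurrences.
Then \(w'\) is minimal, and each of its occurrences extends to an occurrence of \(w\).
So \(\cov(w')\subseteq\cov(w)\), and it suffices to cover the minimal substrings.

Order the minimal substrings by containment, and let \(\A\) be a largest antichain.
By Dilworth's theorem \cite{Dil50}, they can be partitioned into \(|\A|\) chains.
For a chain \(w_1,\dots,w_t\) of decreasing lengths, choose an occurrence of \(w_1\), inside it an occurrence of \(w_2\), and so on.
Any position in the chosen occurrence of \(w_t\) covers the whole chain.
\end{proof}

To apply \Cref{cor:load}, we bound the number of members of such an antichain that one position can cover.
The idea is that each minimal substring forces the text to branch just before its last symbol, and many branchings in one place make \(\delta\) large.
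Cassaigne \cite{Cas96} uses the same principle to bound the number of special factors in words of linear complexity.

\begin{lemma}\label{lem:staircase}
Each position covers at most \(578\delta\) members of an antichain of minimal substrings.
\end{lemma}
\begin{proof}
Fix a position \(p\).
For each member \(w\) covered by \(p\), choose an occurrence \([p-l_w,p+r_w]\) with \(l_w,r_w\ge0\).
These intervals are not nested, so the numbers \(r_w\) are distinct, and \(l_w\) decreases as \(r_w\) increases.
Let \(\mathcal B\) be the set of these members with \(l_w\ge r_w\).
We show \(|\mathcal B|\le288\delta+1\).
The same bound applied to the reversed string handles the other members, and \(2(288\delta+1)\le578\delta\).

Assume \(|\mathcal B|\ge2\), and let \(\ell=\min_{w\in\mathcal B}l_w\).
The minimum is attained by the member with the largest \(r_w\), so \(\ell\ge1\) and \(r_w\le\ell\) for all \(w\in\mathcal B\).
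As \(w\) is minimal, deleting its last symbol increases the number of occurrences.
Hence there is a symbol \(c_w\ne T[p+r_w]\), possibly \(\$\), such that
\[w^{(a)}=T[a\dots p+r_w-1]\,c_w\]
is a substring of \(\hat T\) for every \(a\in[p-l_w,\,p+r_w-1]\).
If \(a<p\) and \(r_v<r_w\), then \(v^{(a)}\) and \(w^{(a)}\) differ at the position of \(c_v\).
Thus:
\begin{equation}\label{eq:prefix}
\text{for fixed }a<p\text{ and }v\ne w,\text{ the strings }v^{(a)}\text{ and }w^{(a)}\text{ never start at the same position.}
\end{equation}

Let \(q\) be the smallest period of \(u=T[p-\ell\dots p-1]\).
Suppose first that \(q>\ell/8\).
The strings \(w^{(p-\ell)}\) have length at most \(2\ell+1\le 3\ell\) and begin with \(u\).
Two different occurrences of \(u\) start at distance at least \(q\).
Together with \eqref{eq:prefix}, this shows that these strings are distinct and form an \(\ell\)-sparse set.
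\Cref{lem:sparse} gives \(|\mathcal B|\le96\delta\).

Now suppose that \(q\le\ell/8\).
Let \([\alpha,\beta]\subseteq[1,n]\) be the maximal interval with period \(q\) that contains \([p-\ell,p-1]\).
We use the following observation.
Consider two strings, each beginning with at least \(\ell\) symbols of period \(q\) followed by a symbol that breaks this period.
If they start at distance less than \(\ell/8\) in \(\hat T\), then their breaking symbols are at the same position.
Otherwise, the earlier breaking position \(t\) and the position \(t-q\) would both lie in the periodic prefix of the other string, contradicting \(\hat T[t]\ne\hat T[t-q]\).

At most one \(w\in\mathcal B\) has \(p+r_w=\beta+1\).
We divide the others into three classes and show that each has at most \(96\delta\) members.

\emph{Class 1: \(p+r_w>\beta+1\).}
All the strings \(w^{(p-\ell)}\) begin with \(T[p-\ell\dots\beta+1]\), so their first breaking symbols have the same offset.
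By the observation, two occurrences at distance less than \(\ell/8\) start at the same position.
By \eqref{eq:prefix}, the strings are distinct and form an \(\ell\)-sparse set.

\emph{Class 2: \(p+r_w\le\beta\) and \(p-l_w\ge\alpha\).}
Here \(w\) itself has period \(q\).
The string \(w^{(p+r_w-\ell)}\) consists of \(\ell\) symbols of period \(q\) followed by the breaking symbol \(c_w\).
All these strings have length \(\ell+1\), so by the observation they form an \(\ell\)-sparse set.
It remains to see that they are distinct.
If \(v\) and \(w\) give the same string, then they agree on the \(\ell\ge q\) symbols before their last symbols.
Since both have period \(q\), one of them is a suffix of the other, and so \(v=w\).

\emph{Class 3: \(p+r_w\le\beta\) and \(p-l_w<\alpha\).}
Let \(L=p-\alpha\), so that \(L\ge\ell\ge8q\).
The strings \(w^{(\alpha-1)}\) have length \(L+r_w+2\le3L\) and begin with \(T[\alpha-1\dots p-1]\).
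Suppose two of them start at positions \(i<i'<i+L/8\).
The first occurrence shows that \(\hat T[i+1\dots i+L]\) has period \(q\), so \(\hat T[i']=\hat T[i'+q]\).
The second turns this into \(T[\alpha-1]=T[\alpha-1+q]\), which contradicts the maximality of \([\alpha,\beta]\).
By \eqref{eq:prefix}, the strings are distinct and form an \(L\)-sparse set.

In each class \Cref{lem:sparse} applies, and we obtain \(|\mathcal B|\le3\cdot96\delta+1\).
\end{proof}

\begin{theorem}\label{thm:main}
Every string satisfies \(\pi\le\gamma=O(\delta\pi)\), and hence \(\gamma=O(\pi^2)\).
The implied constants depend neither on the length nor on the alphabet.
\end{theorem}
\begin{proof}
Let \(\A\) be the antichain from \Cref{lem:dilworth}.
By \Cref{lem:staircase} and \Cref{cor:load},
\[\gamma\le|\A|\le32\cdot578\,\delta\pi\le32^2\cdot578\,\pi^2 .\qedhere\]
\end{proof}

Since the bound does not involve \(n\), it carries over to the attractor profile of an infinite word \cite{RRS22}.

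\begin{corollary}
Let \(\gamma_n\) and \(\pi_n\) be the two measures for the prefix of length \(n\) of an infinite word.
Then \(\gamma_n\) is bounded if and only if \(\pi_n\) is bounded.
If the word has \(O(k)\) distinct substrings of each length \(k\), then \(\gamma_n=\Theta(\pi_n)\).
\end{corollary}
\begin{proof}
Apply \Cref{thm:main} to each prefix. In the second case, \(\delta\) is bounded over all prefixes.
\end{proof}

\section{Grammar Size}
\label{sec:grammar}

The size of a grammar is the total length of its right-hand sides, and \(g\) is the minimum size of a context-free grammar that generates only \(T\).
We start from \emph{restricted recompression} \cite{KRRW24}, a variant of the recompression technique of Je\.z \cite{Jez15}.
Kociumaka, Navarro and Prezza \cite{KNP23} use it to build small run-length grammars.
\Cref{lem:recompression,lem:contexts} follow their analysis, and we include proofs for the form that we need.
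The new step is to pay for the removal of the run-length rules with \Cref{cor:load}.

The process maintains a factorization of \(T\) into \emph{phrases}, starting with the single symbols.
A position \(i\in[0,n]\) is a \emph{boundary} if \(i=0\) or a phrase ends at \(i\).
Phrases are compared as strings.
In round \(k=1,2,\dots\), let \(\ell_k=(8/7)^{k-1}\) and \(m_k=\lceil\ell_k\rceil\), and call a phrase \emph{short} if its length is at most \(\ell_k\).
The round has two steps.
\begin{itemize}
\item The \emph{run step} removes every boundary between two equal short phrases.
\item The \emph{pair step} marks each distinct short phrase as left or right, independently and uniformly at random.
It then removes every boundary between a left phrase and a right phrase that follows it.
\end{itemize}
Let \(B_k\) be the set of boundaries after round \(k\), with \(B_0=[0,n]\).
The \emph{context of radius \(\rho\)} of \(i\in[0,n]\) is the string \(\hat T[i-\rho+1\dots i+\rho]\).

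\begin{lemma}\label{lem:recompression}
The following statements hold.
\begin{enumerate}
\item If \(i\) and \(i'\) have the same context of radius \(16m_k\), then after each step of the first \(k\) rounds either both or neither of them are boundaries.
\item Every interval \(I\) of integers satisfies \(\E|B_k\cap I|\le2+4|I|/\ell_{k+1}\).
\end{enumerate}
\end{lemma}
\begin{proof}
Whether a step of round \(j\) removes a boundary depends only on the symbols and the boundaries within distance \(\lfloor\ell_j\rfloor\) of it.
The context of radius 1 identifies the boundaries \(0\) and \(n\).
By induction on the steps, the radius \(1+2\sum_{j\le k}\lfloor\ell_j\rfloor\le16m_k\) suffices for the first statement.

For the second statement, we first show that adjacent short phrases are distinct after a run step.
If two intervals spell the same string and both are unions of phrases, then they are factorized in the same way.
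This follows by induction on the steps, because the removal of an inner boundary depends only on its two adjacent phrases.
Now suppose that two adjacent short phrases are equal after a run step.
Before the step, both consisted of copies of the same short phrase, so the boundary between them would have been removed.

We use induction on \(k\), the case \(k=0\) being clear.
Let \(N\le|B_{k-1}\cap I|\) be the number of boundaries in \(I\) after the run step of round \(k\).
At most \(|I|/\ell_k\) phrases between these boundaries are not short.
So at least \(N-2-2|I|/\ell_k\) of the boundaries lie between two distinct short phrases, and the pair step removes each of those with probability \(1/4\).
Thus
\[
\E|B_k\cap I|\le\frac34\Bigl(2+\frac{4|I|}{\ell_k}\Bigr)+\frac12+\frac{|I|}{2\ell_k}=2+\frac{4|I|}{\ell_{k+1}} .\qedhere
\]
\end{proof}

Let \(Q_k\) be the set of distinct contexts of radius \(18m_k\) of the boundaries in \(B_{k-1}\).
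By \Cref{lem:recompression}, such a context determines all boundaries within distance \(2m_k\) of its centre, both at the start of round \(k\) and after each of its steps.

\begin{lemma}\label{lem:contexts}
For every \(k\ge1\), we have \(\E|Q_k|=O(\delta)\).
\end{lemma}
\begin{proof}
Let \(L=36m_k\).
Call \(i\in[0,n]\) \emph{first} if no smaller position has the same context of radius \(L/2\).
Each context in \(Q_k\) belongs to a first position, and this position lies in \(B_{k-1}\) by \Cref{lem:recompression}.

Partition the integers into intervals of length \(L\), and choose one first position from each interval that contains one.
The context of a chosen position lies in \(L+1\) windows of length \(2L\), and each of these windows is the leftmost occurrence of the string it spells.
A window contains the contexts of at most two chosen positions.
By \Cref{lem:count}, at most \(2\cdot6\delta L/(L+1)\le12\delta\) intervals contain a first position.
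These intervals do not depend on the random choices.
By \Cref{lem:recompression}, each of them contains at most \(2+4L/\ell_k=O(1)\) boundaries of \(B_{k-1}\) in expectation.
\end{proof}

\begin{theorem}\label{thm:grammar}
Every string satisfies \(g=O(\pi\log(2n/\pi))\), and hence \(g=O(\gamma\log(2n/\gamma))\).
\end{theorem}
\begin{proof}
We stop after \(K\) rounds, where \(K\ge0\) is the least integer with \(\ell_{K+1}\ge n/\pi\).
Then \(K=O(\log(2n/\pi))\).
The start rule lists the final phrases, and by \Cref{lem:recompression} its expected length is \(O(\pi)\).

Every other phrase is merged in some step, at the start of which it is short.
A short phrase at the start of a step of round \(k\) is determined by the context in \(Q_k\) of its left boundary.
So the number of distinct phrases over the whole process is at most
\[N=|B_K|+2\sum_{k=1}^K|Q_k| .\]
By \Cref{lem:contexts} and \(\delta\le32\pi\), we have \(\E N=O(\pi\log(2n/\pi))\).
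We introduce a nonterminal for each distinct phrase of length at least 2 and define it according to one fixed place and step at which the phrase was created.
A phrase created by a pair step needs one rule of size 2.
It remains to generate the phrases \(Y=X^e\) created by run steps.

\emph{Small exponents.}
Fix a round \(k\) and a phrase \(X\) that is merged by its run step.
Let \(h=\lceil m_k/|X|\rceil\), and let \(e_X\) be the largest number of consecutive copies of \(X\) merged by this step.
We provide all powers \(X^i\) with \(i\le\min\{h,e_X\}\), at constant cost each.
To bound their number, consider the \(i\)-th copy of \(X\) in a block of \(e_X\) copies.
It starts less than \(m_k\) positions after the start of the block.
Hence the context in \(Q_k\) of its left boundary determines both \(X\) and \(i\).
So round \(k\) provides at most \(|Q_k|\) powers, and all rounds together cost \(O(N)\).

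\emph{Large exponents.}
Let \(Y=X^e\) be created in round \(k\), and write \(e=qh+r\) with \(0\le r<h\).
If \(q=0\), then \(Y\) is already available.
Otherwise we obtain \(Y\) from \(X^h\) and \(X^r\) by repeated squaring, at cost \(O(1+\log q)\), where \(q\le|Y|/m_k\).
Say that \(Y\) \emph{spans} the integer \(j\) if
\[32m_k\le2^j\le|Y| .\]
The cost of \(Y\) is at most a constant times one plus the number of integers that it spans.
Let \(N_j\) be the number of distinct phrases that span \(j\).
The grammar then has size \(O(N+\sum_jN_j)\).
We claim that for every outcome of the random choices,
\begin{equation}\label{eq:span}
N_j\le\min\{\,n/2^j,\ 96\pi+2\,\} .
\end{equation}

Fix \(j\) with \(N_j>0\), and let \(k^*\le K\) be the last round with \(32m_{k^*}\le2^j\).
A phrase of length at least \(2^j\) is not short in any of the first \(k^*\) rounds.
Once created, it therefore survives as a phrase of the factorization \(\mathcal F\) after round \(k^*\).
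In particular, the fixed places of the phrases spanning \(j\) are disjoint phrases of \(\mathcal F\), which gives \(N_j\le n/2^j\).

Let \(Y\) span \(j\), with fixed place \([a,b]\) and round \(k\).
Define its \emph{witness} as
\[W_Y=T[a-16m_k\dots b+16m_k] .\]
The two margins have length at most \(2^{j-1}\) each.
So the witness extends beyond an end of \(T\) for at most two of the phrases, and we discard these.
By \Cref{lem:recompression}, in \emph{every} occurrence of \(W_Y\) the central copy of \(Y\) is a phrase after the run step of round \(k\).
It is therefore a phrase of \(\mathcal F\).
Consequently, if \(Y\ne Y'\), then the central copies in any occurrences of \(W_Y\) and \(W_{Y'}\) are disjoint.

If \(W_Y\) were a substring of \(W_{Y'}\), then the central copy of \(Y\) would lie in a margin of \(W_{Y'}\), which is too short.
So the witnesses are distinct and form an antichain.
If a position \(p\) covers \(W_Y\), then the central copy of \(Y\) meets the interval \([p-2^{j-1},p+2^{j-1}]\).
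This interval meets at most three disjoint intervals of length at least \(2^j\), so \(p\) covers at most three witnesses.
By \Cref{cor:load} there are at most \(96\pi\) witnesses, which proves \eqref{eq:span}.

We use the second bound in \eqref{eq:span} when \(2^j\le n/\pi\) and the first bound otherwise.
This gives \(\sum_jN_j=O(\pi\log(2n/\pi))\).
Hence the expected size of the grammar is \(O(\pi\log(2n/\pi))\), and some outcome attains this bound.
The statement for \(\gamma\) follows from \(\pi\le\gamma\le n\), since \(t\log(2n/t)\) is increasing on \([1,n]\) up to a constant factor.
\end{proof}

\Cref{thm:grammar} is tight.
Let \(T=a_1^ma_2^m\cdots a_t^m\) with \(t\) distinct symbols.
The symbols form a packing, and the first positions of the blocks form an attractor, so \(\pi=\gamma=t\).
Each block needs a straight-line program with \(\Omega(\log 2m)\) symbols, and these costs add up over blocks with disjoint alphabets \cite{KNP23}.
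Thus \(g=\Omega(\pi\log(2n/\pi))\).

\section{Conclusion}

We have shown that a string without many pairwise non-overlapping substrings has a small attractor, regardless of its length and its alphabet.
The same hypothesis yields a grammar that is only one logarithmic factor larger than the packing number.
Neither conclusion follows from small substring complexity.

We leave open whether \(\gamma=O(\pi)\).
Our proof loses the factor \(\delta\) in a single place: the chain partition spends a separate position on each member of an antichain, although one position may cover many of them.
A linear bound would need a way to cover overlapping substrings together while still reusing each position for nested substrings of very different lengths.

\end{document}
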